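\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{Doubly Periodic Minimal Surfaces with Prescribed Lattice:\\ Existence and Exponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.}
We construct embedded doubly periodic minimal surfaces with parallel ends for every lattice, every lattice direction of the ends, and every admissible topological type. For all but finitely many directions the slope of the ends can be prescribed as well, and the hexagonal lattice shows that exceptions occur. For each fixed number of ends we obtain $4^{g+o(g)}$ three-dimensional families of genus $g$. The base $4$ is the exact growth rate of the number of non-degenerate solutions of the Connor--Weber balance equations with generic period. We also solve these equations for arbitrary coprime numbers of necks, which proves a conjecture of Connor and Weber.

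\section{Introduction}

A minimal surface in $\R^3$ is \emph{doubly periodic} if a rank two lattice $\Lambda$ of translations preserves it and its orientation. We take $\Lambda$ horizontal and assume that the quotient is connected, properly embedded and of finite topology. We call $\Lambda$ \emph{maximal} if it contains every orientation-preserving translation of the surface.

By Meeks and Rosenberg \cite{MR}, the ends of the quotient are asymptotic to flat annuli. We consider non-flat surfaces whose ends are all parallel. Such a surface has an even number $N$ of top ends, as many bottom ends, and genus $g\ge1$. It also determines a triple $(\Lambda,\cT,\theta)$, where $\pm\cT\in\Lambda$ is the primitive vector parallel to the ends and $\theta\in(0,\pi/2]$ is the angle between the ends and the horizontal plane. Up to similarity these triples depend on three parameters. This is also the dimension of the moduli space at a non-degenerate surface \cite{HT}.

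In genus one, P\'erez, Rodr\'iguez and Traizet \cite{PRT} showed that all examples are coverings of the members of one four-ended family, which goes back to Karcher \cite{Ka} and to Meeks and Rosenberg. Wei \cite{Wei} and Rossman, Thayer and Wohlgemuth \cite{RTW} found examples of higher genus.

Connor and Weber \cite{CW} proved that every pair $(g,N)$ is realized by a three-dimensional family. Their surfaces consist of nearly flat sheets, with $n_k$ small necks between the sheets $k$ and $k+1$, and the positions of the necks solve a system of balance equations with a complex parameter $T$. Their solutions have $T=0$, so their families stay near one boundary point of the space of triples. Apart from the case $(n_1,n_2)=(2,3)$, every second $n_k$ equals $1$. They conjectured that there are non-degenerate solutions of type $(2,2k-1)$ for all $k$. Connor \cite{Co} computed further examples and asked whether every type $(n_1,n_2)$ has a solution.

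We show that the triple can be prescribed, and that the number of surfaces grows exponentially with the genus.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be any lattice, let $g\ge1$, and let $N\ge2$ be even. There is an $\epsilon>0$ such that for every primitive $\cT\in\Lambda$ and every $\theta\in(0,\pi/2]$ with
\[
\sin\theta<\epsilon|\cT|^2,
\]
there is a properly embedded minimal surface in $\R^3/\Lambda$ of genus $g$, with $N$ top and $N$ bottom ends and with triple $(\Lambda,\cT,\theta)$. The lattice is maximal unless $g=1$ and $N\ge4$.
\end{theorem}

So every direction $\cT$ occurs, and all but finitely many occur with every angle. Neither exception can be dropped. For $g=1$ and $N\ge4$ the lattice is never maximal, by \cite{PRT}. The statement with all $\cT$ and all $\theta$ is false, by Proposition \ref{prop:hex}.

\begin{theorem}\label{thm:many}
Let $N\ge2$ be even and $1<C<4$. For all sufficiently large $g$ and every lattice $\Lambda$, there are at least $C^g$ pairwise non-congruent such surfaces, with maximal lattice and the same triple $(\Lambda,\cT,\theta)$,
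\begin{enumerate}
\item for all but finitely many primitive $\cT$, if $\theta$ is small enough (depending on $g,N,\Lambda,\cT$);
\item for infinitely many primitive $\cT$ and all $\theta$.
\end{enumerate}
\end{theorem}

The number $4$ is optimal for the count of isolated solutions of the balance equations (Theorem \ref{thm:count}). We do not prove an upper bound for the number of all minimal surfaces, and we do not determine all angles that occur for the finitely many short vectors $\cT$.

The surfaces come from Traizet's regeneration method \cite{Tr1}, in the form of \cite{CW}. The idea of reaching a given lattice through closely spaced lattice planes is also Traizet's, who used it for triply periodic surfaces \cite{Tr3}. Our work lies mainly in solving the balance equations.

Section 2 states the results on these equations. Section 3 constructs solutions and Section 4 counts them. Section 5 turns them into surfaces with prescribed periods. Section 6 proves Theorems \ref{thm:main} and \ref{thm:many}, and Section 7 treats the hexagonal lattice.

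\section{Results}

\subsection{Description of the surfaces}

As in \cite{CW}, we now turn the ends horizontal. We write $\R^3=\C\times\R$ and take as periods
\[
\cT=(2\pi i,0)\qquad\text{and}\qquad (T,h),\quad T\in\C,\ h>0 .
\]
A \emph{type} is an $N$-periodic sequence $n=(n_k)_{k\in\Z}$ of positive integers. It is \emph{coprime} if $\gcd(n_1,\dots,n_N)=1$. We put
\[
m=n_1+\dots+n_N,\qquad g=m-N+1,\qquad c_k=1/n_k .
\]
Our surfaces $M(T,h)$ exist for $(T,h)$ near some $(T^0,0)$ and have two properties.

\begin{property}\label{P1}
The quotient is properly embedded, has genus $g$, and has $2N$ horizontal ends. It consists of $N$ graphs over the cylinder $\C/2\pi i\Z$ minus disks. The graphs $k$ and $k+1$ are joined by $n_k$ catenoidal necks, which form \emph{level} $k$. The tangent plane is vertical exactly along one closed curve on each neck, its \emph{waist}.
\end{property}

\begin{property}\label{P2}
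As $(T,h)\to(T^0,0)$, the projections of the waists to the cylinder shrink to points $\log p_{k,i}$. The heights of the waists of one level differ by $o(h)$, while consecutive levels are at least a fixed multiple of $h$ apart.
\end{property}

\subsection{Forces and balance equations}

Let $q=e^T$. A \emph{configuration} of type $n$ and period $T$ consists of points $p_{k,i}\in\C^*$, for $k\in\Z$ and $1\le i\le n_k$, with $p_{k+N,i}=q\,p_{k,i}$. Two different indices are \emph{neighbors} if their levels $k$ are equal or consecutive. Neighbors must have distinct points. For $\alpha=(k,i)$ and $\beta=(l,j)$ put
\[
w_{\alpha\beta}=w_{kl}=\begin{cases}2c_k^2&l=k,\\-c_kc_l&l=k\pm1,\\0&\text{otherwise,}\end{cases}
\qquad\qquad H(z,z')=\frac{z+z'}{z-z'} .
\]

\begin{definition}
The force on $p_\alpha$ is $F_\alpha=\frac12\sum_{\beta\ne\alpha}w_{\alpha\beta}H(p_\alpha,p_\beta)$. A configuration is \emph{balanced} if all forces vanish.
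\end{definition}

Since $z/(z-z')=\frac12+\frac12H(z,z')$, these are the forces of \cite{CW}. They do not change under $p\mapsto\lambda p$, and their sum over one period is zero. We \emph{normalize} $p_{1,1}=1$. For fixed $T$, the map $p\mapsto F$ is then a holomorphic map between spaces of dimension $m-1$.

\begin{definition}
A balanced configuration is \emph{isolated} if it is an isolated zero of this map, and \emph{non-degenerate} if the differential is invertible there. It is \emph{primitive} if the only pairs $(s,\lambda)\in2\Z\times\C^*$ with $\{p_{k+s,i}\}_i=\{\lambda p_{k,i}\}_i$ for all $k$ are the pairs $(jN,q^j)$. Two configurations are \emph{equivalent} if they differ by a factor $\lambda$ and a relabeling within levels.
\end{definition}

\begin{theorem}\label{thm:coprime}
Let $n$ be a coprime type.
\begin{enumerate}
\item For every $T$, every balanced configuration of type $n$ is isolated.
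\item For every real $T$ there is, up to equivalence, exactly one balanced configuration with $(-1)^{k+1}p_{k,i}>0$. It is non-degenerate.
\item If $\min(n_k,n_{k+1})=1$ for all $k$, there is a balanced configuration for every $T\in\C$.
\end{enumerate}
\end{theorem}

The case $n=(2,2k-1)$, $T=0$ of part 2 is Conjecture 1 of \cite{CW}.

\begin{theorem}\label{thm:count}
Fix $N$, and consider all types of genus $g$ together.
\begin{enumerate}
\item For every $T$ there are at most $N\binom{2m-1}{m}$ inequivalent isolated balanced configurations.
\item Let $1<C<4$ and let $g$ be sufficiently large. For all but finitely many $q$ there are at least $C^g$ inequivalent balanced configurations that are non-degenerate and primitive.
\end{enumerate}
\end{theorem}

By \cite[Theorem 2]{CW}, each non-degenerate balanced configuration gives a three-dimensional family of embedded surfaces. We need the following version, which prescribes the periods and allows degenerate configurations.

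\begin{theorem}\label{thm:regen}
Let $p^0$ be an isolated balanced configuration with period $T^0$. For all $(T,h)$ near $(T^0,0)$ with $h>0$, there are minimal surfaces $M(T,h)$ with periods $(2\pi i,0)$ and $(T,h)$ which have Properties \ref{P1} and \ref{P2}, with limit configuration $p^0$.
\end{theorem}

Two standard facts are used repeatedly. First, an isolated zero of a holomorphic map $\C^d\to\C^d$ has positive local degree, so it persists under small perturbations. Second, by Chevalley's theorem, the parameters for which an algebraic system has at least $R$ non-degenerate solutions form a constructible set. A constructible subset of $\C$ is finite or cofinite, and a constructible subset of $\C^2$ with an interior point contains the complement of an algebraic curve.

\section{Examples}

This section proves Theorem \ref{thm:coprime}. For an $N$-periodic sequence $f$ let
\[
Q(f)=\sum_{k=1}^N(f_k-f_{k+1})^2 .
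\]
Coprimality is used only in the following way: if the numbers $f_k\in c_k\Z\cap[0,1]$, $1\le k\le N$, are all equal, then they are all $0$ or all $1$.

\subsection{Balanced configurations of coprime type are isolated}

\begin{lemma}\label{lem:bounded}
Let $n$ be coprime, and let $q$ range over a compact subset of $\C^*$. The points $p_{k,i}$, $1\le k\le N$, of all normalized balanced configurations lie in one compact subset of $\C^*$.
\end{lemma}

\begin{proof}
Otherwise there are a sequence of balanced configurations and a non-empty proper periodic set $S$ of indices such that $p_\alpha/p_\beta\to\infty$ for $\alpha\in S$ and $\beta\notin S$. Let $f_k$ be the fraction of level $k$ that lies in $S$. Add the equations $2F_\alpha=0$ over one period of $S$. The terms with $\beta\in S$ cancel in pairs, and in the others $H\to1$. Hence
\[
0=\sum_{k=1}^Nf_k\big(2(1-f_k)-(1-f_{k-1})-(1-f_{k+1})\big)=-Q(f).
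\]
So $f\equiv0$ or $f\equiv1$, a contradiction.
\end{proof}

For fixed $q$, the values of any one coordinate on the set of normalized balanced configurations therefore form a bounded constructible subset of $\C$. Such a set is finite. This proves part 1.

\subsection{Real configurations}

We maximize an electrostatic energy, in the manner of Stieltjes. For $N=2$ and $T=0$, Connor \cite{Co} had observed that a solution with alternating signs is non-degenerate if it exists.

\begin{proof}[Proof of part 2]
Write $p_{k,i}=(-1)^{k+1}e^{y_{k,i}}$, with $y_{k+N,i}=y_{k,i}+T$. On the convex set given by $y_{k,1}<\dots<y_{k,n_k}$ for all $k$, consider
\[
W=\sum_{k=1}^N\Big(2c_k^2\sum_{i<j}\log\sinh\frac{y_{k,j}-y_{k,i}}2-c_kc_{k+1}\sum_{i,j}\log\cosh\frac{y_{k+1,j}-y_{k,i}}2\Big).
\]
Then $\partial W/\partial y_\alpha=F_\alpha$. Both $\log\sinh$ and $-\log\cosh$ have negative second derivative, so the Hessian of $W$ is negative definite once we fix $y_{1,1}=0$. Thus there is at most one critical point, and it is non-degenerate.

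For existence, let $f_k(s)=c_k\,\#\{i:y_{k,i}>s\}$. Then
\begin{align*}
c_k^2\sum_{i<j}|y_{k,j}-y_{k,i}|&=\int_\R f_k(1-f_k),\\
c_kc_{k+1}\sum_{i,j}|y_{k+1,j}-y_{k,i}|&=\int_\R(f_k+f_{k+1}-2f_kf_{k+1}),
\end{align*}
and the first integral is $N$-periodic in $k$. Using $\log\sinh x\le x$ and $\log\cosh x\ge|x|-\log2$, we get
\[
W\le N\log2-\frac12\sum_{k=1}^N\int_\R(f_k-f_{k+1})^2 .
\]
Let $y_-$ and $y_+$ be the smallest and largest of the $y_{k,i}$ with $1\le k\le N$. For $y_-<s<y_+$ the numbers $f_1(s),\dots,f_N(s)$ are not all equal, so two consecutive ones differ by at least $m^{-2}$. Hence $W\le N\log 2-\frac12m^{-4}(y_+-y_-)$. Moreover $W\to-\infty$ when $y$ stays bounded and two points of one level approach each other. So $W$ attains its maximum.
\end{proof}

\begin{remark}
It follows that a coprime type has a non-degenerate balanced configuration for all but finitely many $q$. Also, $\sum_{\zeta^d=1}H(z,\zeta z')=d\,H(z^d,z'^d)$ and $\sum_{\zeta^d=1,\,\zeta\ne1}H(1,\zeta)=0$. So the $d$-th roots of a balanced configuration of type $n$ form a balanced configuration of type $dn$. Every type therefore has a solution with $T=0$, which answers Connor's question. For $d>1$ these solutions are not primitive.
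\end{remark}

\subsection{Configurations for every period}

We exclude collisions with a scaling identity of the kind used in \cite{Tr2}.

\begin{proof}[Proof of part 3]
Part 2 covers $q=1$. The set of $q\in\C^*\setminus\{1\}$ that admit a balanced configuration is non-empty by part 2 and open by part 1. It remains to show that it is closed.

Take balanced configurations whose parameters converge to $q\in\C^*\setminus\{1\}$. By Lemma \ref{lem:bounded} we may assume that all points converge in $\C^*$. We must show that neighbors have distinct limits. If not, join neighbors with equal limits, and let $S$ be a connected component with at least two elements. Let $p^*$ be its limit point and $a_k$ its number of elements on level $k$. The levels meeting $S$ form an interval. If $n_k=1$, this interval cannot contain both $k$ and $k+N$, since $q\neq1$. So $S$ is finite.

For $\alpha\in S$ write $p_\alpha=p^*e^{x_\alpha}$ with $x_\alpha\to0$, and consider $\sum_{\alpha\in S}x_\alpha F_\alpha=0$. The terms with $\beta\notin S$ tend to $0$. A pair in $S$ contributes $\frac12w_{\alpha\beta}(x_\alpha-x_\beta)\coth\frac{x_\alpha-x_\beta}2$, which tends to $w_{\alpha\beta}$. Hence
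\[
\sum_ka_k(a_k-1)c_k^2=\sum_ka_ka_{k+1}c_kc_{k+1}.
\]
If $S$ lies in one level, only the left side is positive. Otherwise the right side is positive, and each level with $a_k\ge2$ has an adjacent level $l$ with $a_l=n_l=1$. The corresponding term on the right is $a_kc_k>a_k(a_k-1)c_k^2$, and different $k$ use different terms. So the right side is larger. Both cases are impossible.
\end{proof}

\section{Counting balanced configurations}

This section proves Theorem \ref{thm:count}.

\subsection{Words and orientations}

A \emph{word} is a finite sequence $a=(a_1,\dots,a_L)$ of positive integers, extended by zero to $\Z$. Its \emph{size} is $|a|=\sum a_k$, and its \emph{content} is the $N$-periodic sequence $k\mapsto\sum_ja_{k+jN}$. Let $\Gamma_a$ be the graph with vertices $(k,i)$, $1\le i\le a_k$, in which neighbors are joined.

By Greene and Zaslavsky \cite{GZ}, the number $\omega(a)$ of acyclic orientations of $\Gamma_a$ whose only sink is a given vertex does not depend on that vertex, and
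\begin{equation}\label{eq:GZ}
\omega(a)=(-1)^{|a|-1}\sum_S(-1)^{|S|},
\end{equation}
where $S$ runs over the connected spanning sets of edges. Put $P(a)=\omega(a)/\prod a_k!$.

Adding a letter $l$ at either end of a word does not decrease $P$. Indeed, we may direct all edges from the new vertices toward the old ones, and order the new vertices in $l!$ ways.

An acyclic orientation of $\Gamma_a$, up to relabeling within levels, is a heap of dimers with $a_k$ dimers in position $k$. It has a single sink exactly when the heap is a pyramid. Up to translation there are $\binom{2s-1}{s}$ pyramids of $s$ dimers \cite{BR,DE}. As there are $s$ choices for the sink,
\begin{equation}\label{eq:pyr}
\sum_{|a|=s}P(a)=\frac1s\binom{2s-1}{s}.
\end{equation}

\subsection{The upper bound}

Let $U_n\subset(\C^*)^{m-1}$ be the set of normalized configurations of type $n$. It is the complement of the hypersurfaces $p_\alpha=p_\beta$, one for each pair of neighbors modulo the period. The balanced configurations are the critical points on $U_n$ of
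\[
\prod\big((p_\alpha-p_\beta)^2/(p_\alpha p_\beta)\big)^{w_{\alpha\beta}},
\]
with the product taken over these pairs. The functions $p_\alpha$ and $p_\alpha-p_\beta$ embed $U_n$ as a smooth closed subvariety of a torus. On such a variety, a monomial with generic exponents has exactly $|\chi(U_n)|$ critical points \cite[Theorem 1]{Huh}. Isolated critical points persist when we perturb $q$ and the rational exponents. So their number is at most $|\chi(U_n)|$, computed for some $q$ with $|q|\ne1$.

We compute $\chi(U_n)$ by inclusion and exclusion. A non-empty intersection of the hypersurfaces is a translate of a subtorus, so only the intersections that are points contribute. At such a point, each orbit $\{(k+jN,i)\}_{j\in\Z}$ contains exactly one index $\alpha$ with $p_\alpha=1$. These $m$ indices fill an interval of levels and form a copy of some $\Gamma_a$. Its edges correspond to the hypersurfaces through the point. By \eqref{eq:GZ}, the point contributes $(-1)^{m-1}\omega(a)$.

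The word $a$ and its first level modulo $N$ determine the type, and they arise from $\prod_{k=1}^Nn_k!/\prod a_l!$ points. Summing over all types and using \eqref{eq:pyr}, we obtain
\[
\sum_n\frac{|\chi(U_n)|}{n_1!\cdots n_N!}\le N\sum_{|a|=m}P(a)=\frac Nm\binom{2m-1}m .
\]
At most $m$ factors $\lambda$ preserve the set of points of level $1$. So each equivalence class has at least $n_1!\cdots n_N!/m$ normalized members. This proves part 1.

\subsection{The limit $q\to\infty$}

Let $a$ be a word with content $n$, and attach points $z_\alpha\in\C^*$ to the vertices of $\Gamma_a$, distinct for neighbors. For large $q$ we get a configuration whose level $k$ consists of the points $q^jz_{k-jN,i}$, $j\in\Z$. Put $\xi_l=\sum_{j\ge0}a_{l-jN}$. Level $l$ has $\xi_{l-N}$ points with $j>0$ and $n_l-\xi_l$ points with $j<0$.

The force on $z_\alpha$, for $\alpha$ on level $k$, is holomorphic in $1/q$ at $0$. Since $\sum_lw_{kl}n_l=0$, the balance equations at $q=\infty$ are
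\begin{equation}\label{eq:limit}
\sum_{\beta\ne\alpha}w_{\alpha\beta}H(z_\alpha,z_\beta)+\phi_k=0,\qquad\phi_k=-\sum_lw_{kl}(\xi_l+\xi_{l-N}).
\end{equation}
By the implicit function theorem, a solution of \eqref{eq:limit} that is non-degenerate modulo scaling gives a non-degenerate balanced configuration for all large $|q|$.

This configuration consists of widely separated clusters, one for each $j$, and cluster $j$ begins on level $1+jN$. So different words, or inequivalent solutions for the same word, give inequivalent configurations. A symmetry $(s,\lambda)$ must permute the clusters. If $a_1=1$, this forces $(s,\lambda)=(jN,q^j)$, and the configuration is primitive.

We need the partial sums of the constants $\phi_k$. Let $Q_r$ be the value of $Q$ on the termwise product of $c$ with the content of $(a_1,\dots,a_r)$. Then
\begin{equation}\label{eq:partial}
\sum_{k\le r}a_k\phi_k=a_ra_{r+1}c_rc_{r+1}-Q_r .
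\end{equation}
To see this, put $u_l=c_l\xi_l$ and $d_l=c_la_l=u_l-u_{l-N}$, and sum the identity
\[
Q_r-Q_{r-1}=2d_r(u_r+u_{r-N}-u_{r-1}-u_{r+1-N})=-a_r\phi_r+d_rd_{r+1}-d_{r-1}d_r .
\]

The weights in \eqref{eq:limit} have both signs. They would all be positive if the $c_k$ alternated in sign, and then the following lemma, a form of Varchenko's argument \cite{Va}, would apply. We will reach the true $c_k$ from that case by algebraic continuation.

\begin{lemma}\label{lem:pos}
Give the edges of $\Gamma_b$ positive weights $w_{\alpha\beta}$, fix a vertex $o$, and choose real numbers $\psi_\alpha<-\sum_{\beta\ne\alpha}w_{\alpha\beta}$. The system
\[
\sum_{\beta\ne\alpha}w_{\alpha\beta}H(z_\alpha,z_\beta)+\psi_\alpha=0\quad(\alpha\ne o),\qquad z_o=1,
\]
has at least $\omega(b)$ non-degenerate solutions.
\end{lemma}

\begin{proof}
With $z=e^y$ and $y_o=0$, these are the equations for the critical points of
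\[
W=\sum_{\rm edges}2w_{\alpha\beta}\log\Big|\sinh\frac{y_\alpha-y_\beta}2\Big|+\sum_{\alpha\ne o}\psi_\alpha y_\alpha .
\]
An acyclic orientation defines a non-empty convex chamber, in which $y$ decreases along each edge. There the Hessian of $W$ is negative definite. If $o$ is the only sink, then all $y_\alpha\ge0$ in the chamber, so $W\le\sum_{\alpha\ne o}(\psi_\alpha+\sum_{\beta\ne\alpha} w_{\alpha\beta})y_\alpha$. Thus $W\to-\infty$ at infinity as well as at the walls, and the chamber contains a maximum.
\end{proof}

\subsection{Combining words}

We join short words along levels with a single point, as is done for configurations in \cite{Tr1,CW}.

\medskip\noindent\emph{Step 1: two sets of words.}
Fix a large $s$. Extend each word of size $s$ by one letter $1$ in front and fewer than $N$ letters $1$ at the end, so that its length is divisible by $N$. Different words stay different, and at most $(s+N)^N$ contents occur. By \eqref{eq:pyr}, there is a set $B_0$ of extended words with a common content such that
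\[
\sum_{b\in B_0}P(b)\ge\Pi:=\frac1{s(s+N)^N}\binom{2s-1}s .
\]
Obtain sets $B$ and $B'$ from $B_0$ by appending to every word the $N$ letters
\[
(1,3,1,2,\dots,1,2)\qquad\text{and}\qquad(2,1,2,1,\dots,2,1),
\]
respectively, and then $N$ letters $1$. For $N=2$ the displayed letters are $(1,3)$ and $(2,1)$.

All words of $B$ and $B'$ begin and end with $1$, and the sum of $P$ over either set is at least $\Pi$. The words of $B$ have a common content $\kappa$ and size $\sigma\le s+4N$. Those of $B'$ have a common content $\kappa'$ and size $\sigma-1$. The differences $\kappa_k-\kappa'_k$ alternate in sign.

Let $a$ be any concatenation of $J$ words of $B$ followed by $J'$ words of $B'$. Its content is $n=J\kappa+J'\kappa'$, so
\[
c=\frac{c(\mu)}J,\qquad\text{where}\quad c_k(\mu)=\frac1{\kappa_k+\mu\kappa'_k},\quad\mu=\frac{J'}J .
\]

\medskip\noindent\emph{Step 2: the system splits.}
Suppose one of the first $J$ words ends on level $r$. Replace the equation of the single point $z_r$ by the sum of the equations \eqref{eq:limit} on all levels $\le r$. By \eqref{eq:partial}, the new equation is
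\begin{equation}\label{eq:bridge}
w_{r,r+1}H(z_r,z_{r+1})+c_rc_{r+1}-Q_r=0 .
\end{equation}

Let $b$ be word number $j+1$, where $0\le j<J$, and let it occupy the levels $r+1,\dots,r'$. Its \emph{block} consists of the equations \eqref{eq:limit} on the levels $r+1,\dots,r'-1$, together with \eqref{eq:bridge} if $j\ge1$. This is a square system for the ratios $z_\alpha/z_{r'}$, with $\alpha$ on the levels $r,\dots,r'-1$.

The block depends only on $b$, $j$ and $c$. For $j\ge1$ its coefficients are polynomials in $(j,c)$, because the relevant $\xi_l$ are affine in $j$ and $Q_r=j^2Q(c\kappa)$. All coefficients are homogeneous of degree two in $c$, so we may replace $c$ by $c(\mu)$. Call the result $\mathcal S(b,j,\mu)$.

The system \eqref{eq:limit} is invariant under reversing the word and replacing $z$ by $1/z$. So the last $J'$ words give blocks of the same kind, counted from the other end. The equations \eqref{eq:limit} have sum zero, so just one equation remains. It is \eqref{eq:bridge} at the last level $r$ of word number $J$:
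\begin{equation}\label{eq:middle}
H(z_r,z_{r+1})=1-J^2\,\frac{Q(c(\mu)\kappa)}{c_r(\mu)c_{r+1}(\mu)} .
\end{equation}
Modulo scaling, \eqref{eq:limit} is thus equivalent to the $J+J'$ blocks and \eqref{eq:middle}, and these have disjoint sets of unknowns.

\medskip\noindent\emph{Step 3: solving all blocks at once.}
Now regard $\mu$ as a free complex parameter. Call $(j,\mu)$ \emph{good} for $b$ if $\mathcal S(b,j,\mu)$ is defined and has at least $\omega(b)$ non-degenerate solutions.

At $\mu=-1$ the $c_k(\mu)$ alternate in sign, so all edges have positive weight. Since $\xi_l\ge a_l$ and $\xi_{l-N}\geq0$, we have
\[
\phi_k\le-\sum_lw_{kl}a_l<-\sum_{\beta\ne\alpha}w_{\alpha\beta}.
\]
For $j\ge1$, the constant in \eqref{eq:bridge} is $-w_{r,r+1}-j^2Q(c(-1)\kappa)<-w_{r,r+1}$. Apply Lemma \ref{lem:pos} to $b$, with a letter $1$ put in front if $j\ge1$. It shows that $(j,-1)$ is good for every integer $j\ge0$.

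Goodness is an open and constructible condition. This has two consequences.
\begin{itemize}
\item For each integer $j\ge0$, all but finitely many $\mu$ are good.
\item There is a non-zero polynomial $D$ such that $(j,\mu)$ is good whenever $j\ge1$ and $D(j,\mu)\ne0$. Here we have treated $j$ as a complex variable too.
\end{itemize}
The same holds for the reversed words of $B'$. There are finitely many words, so one $D$ serves for all.

Choose a compact interval $I\subset(0,\infty)$ on which the leading coefficient of $D$, as a polynomial in $j$, has no zero. There is a $j_0$ such that $D(j,\mu)\ne0$ for all $\mu\in I$ and $j>j_0$. Shrink $I$ to an interval that avoids the finitely many bad $\mu$ of the integers $0\le j\le j_0$. Then $(j,\mu)$ is good for all words, all integers $j\ge0$ and all $\mu\in I$.

\medskip\noindent\emph{Step 4: the count.}
Since $\sigma$ and $\sigma-1$ are coprime, every large $m$ can be written as $J\sigma+J'(\sigma-1)$ with $J'/J\in I$. The sequence $c_k(\mu)\kappa_k=(1+\mu\kappa_k'/\kappa_k)^{-1}$ is not constant, so $Q(c(\mu)\kappa)$ has a positive minimum on $I$. For large $m$ the right side of \eqref{eq:middle} is therefore less than $-1$, and \eqref{eq:middle} has a non-degenerate solution $z_{r+1}/z_r\in\C^*\setminus\{1\}$.

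Each concatenation $a$ thus yields at least $\prod P(b)$ inequivalent non-degenerate solutions, the product being taken over its $J+J'$ words. The words can be recovered from $a$, because their sizes are known. Summing over all concatenations, we find for all large $|q|$ at least
\[
\Pi^{J+J'}\ge\Pi^{m/(s+4N)}
\]
inequivalent, primitive, non-degenerate balanced configurations. The set of $q$ with this many is constructible and infinite, hence cofinite. Finally, $\Pi^{1/(s+4N)}\to4$ as $s\to\infty$, and $m\ge g$. This proves part 2. \qed

\section{Solving the period problem}

We first state what the construction of \cite{CW} gives before non-degeneracy is used. The numbering refers to the arXiv version of that paper.

\begin{proposition}[{\cite[Sections 4--8]{CW}}]\label{prop:CW}
Let $p^0$ be any balanced configuration, with period $T^0$. For small $t\ge0$, normalized $p$ near $p^0$ and $T$ near $T^0$, there are continuous functions $\Phi$, $\tilde T$, $\tilde h$ of $(t,p,T)$, with values in $\{x\in\C^m:\sum x_\alpha=0\}$, $\C$ and $\R$, such that:
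\begin{enumerate}
\item At $t=0$ we have $\Phi=F(p,T)$, $\tilde T=T$ and $\tilde h=0$. For $t>0$ we have $\tilde h>0$.
\item Each zero of $\Phi$ with $t>0$ gives a minimal surface with periods $(2\pi i,0)$ and $(\tilde T,\tilde h)$ that has Property \ref{P1}. Property \ref{P2} holds as the zero tends to $(0,p^0,T^0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We extract this from \cite{CW}, in the notation used there. On the $k$-th of $N$ spheres let
\[
G_k(z)=\delta_kz\Big(\sum_i\frac{\alpha_{k,i}}{z-a_{k,i}}-\sum_i\frac{\beta_{k,i}}{z-b_{k,i}}\Big),
\]
where we allow complex $\delta_k$. Neighborhoods of $a_{k,i}$ and $b_{k+1,i}$ are glued by $vw=r$, with $v=1/G_k$, $w=1/G_{k+1}$ and $r=e^{-1/t^2}$. The Gauss map is $G=(\sqrt r\,G_k)^{(-1)^k}$. The height differential $\eta$ is the holomorphic form with periods $2\pi i\gamma_{k,i}$ around the necks. The nodes $(a,b)$ are parametrized by $T$, $p$ and auxiliary variables $\mathbf q$ (Lemma 1 there).

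The zeros of $\eta$ and the periods are correct when $\cF_1=\dots=\cF_4=0$ and $\cF_{5,k}=2\pi i$, for maps $\cF_j$ that are smooth up to $t=0$. The map $\cF_4$ records the horizontal periods around the necks.

At $t=0$ and for arbitrary $(p,T)$, all equations except $\cF_4=0$ are solved by $\alpha_{k,i}=\beta_{k+1,i}=\gamma_{k,i}=c_k$, $\delta=1$, $\mathbf q=1$. For these values $\cF_4=-4\pi iF(p,T)$ (Sections 7.1--7.6). The differential of $(\cF_2,\cF_1,\cF_5,\cF_3)$ with respect to $(\gamma,(\alpha,\beta),\delta,\mathbf q)$ is block triangular with invertible diagonal blocks. This is Lemma 4 there without its fourth row and column, which is the only place where non-degeneracy enters. We solve these four equations by the implicit function theorem and put $\Phi=\cF_4/(-4\pi i)$. Its components have sum zero by Lemma 3 there.

Let $B_{1,1}$ be the cycle through the necks $(k,1)$, chosen continuously in the parameters. On a neck, $\eta=f(v,w)\,dv/v$ with $f$ holomorphic, and away from the necks $\eta$ is holomorphic in $r$ and the parameters (Section 6). So the period along $B_{1,1}$ is
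\[
\Big(\frac{\overline T+o(1)}{2\sqrt r},\ \Big(\sum_{k=1}^Nc_k+o(1)\Big)\log r\Big)\qquad(t\to0),
\]
uniformly in $(p,T)$, whether or not $\Phi=0$. Scale by $2\sqrt r$, rotate by $\pi$ about the real axis, and call the resulting vector $(\tilde T,\tilde h)$. The periods at the ends become $\pm(2\pi i,0)$. This gives statement 1.

At a zero of $\Phi$ the whole period problem is solved. The estimates of Proposition 13 there use only the expansions just mentioned, the convergence of the parameters, and the relation $\gamma_{k,i}=c_k+O(1/|\log r|)$, which follows from $\cF_2=0$. Hence they hold uniformly for zeros near $(0,p^0,T^0)$. So does the embeddedness proof of Section 8, which cuts the surface by horizontal planes into graphs and disjoint necks. The set $|G|=1$ consists of the circles $|v|=\sqrt r$, and parts 2--5 of Proposition 13 give their heights and positions. This is statement 2.
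\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regen}]
Choose a closed ball $\mathcal B$ about $p^0$ containing no other zero of $F(\cdot,T^0)$. Choose a closed disk $\mathcal D$ of radius $2\varrho$ about $T^0$ such that $F\ne0$ on $\partial\mathcal B\times\mathcal D$. Take $t_0>0$ so small that on $Z=[0,t_0]\times\mathcal B\times\mathcal D$ we have $|\tilde T-T|<\varrho$, and $|\Phi-F|<|F|$ wherever $p\in\partial\mathcal B$. Let $h_0>0$ be the minimum of $\tilde h$ on the face $t=t_0$.

Let $0<h^*<h_0$ and $|T^*-T^0|<\varrho$. The linear homotopy between the maps
\[
(\tilde h,\Phi,\tilde T)\qquad\text{and}\qquad(h_0t/t_0,\,F(p,T),\,T)
\]
does not take the value $(h^*,0,T^*)$ on $\partial Z$. This is seen from the first component on the faces $t=0$ and $t=t_0$, from the second where $p\in\partial\mathcal B$, and from the third where $T\in\partial\mathcal D$. The degree of the second map over this value is the local degree of $F(\cdot,T^0)$ at $p^0$, which is positive.

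So the first map takes the value $(h^*,0,T^*)$. We define $M(T^*,h^*)$ by a preimage closest to $(0,p^0,T^0)$. Since $Z$ can be chosen arbitrarily small, this preimage tends to $(0,p^0,T^0)$ as $(T^*,h^*)\to(T^0,0)$.
\end{proof}

\section{Prescribing the lattice}

\begin{lemma}\label{lem:sym}
For $(T,h)$ close enough to $(T^0,0)$ the following hold.
\begin{enumerate}
\item If $p^0$ is primitive, the lattice generated by $(2\pi i,0)$ and $(T,h)$ is maximal for $M(T,h)$.
\item The surfaces $M(T,h)$ of $R$ inequivalent isolated balanced configurations with period $T^0$ lie in at least $R/(8N)$ congruence classes.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with the lifted surfaces in $\R^3$. A congruence between two of them preserves the horizontal direction of the ends, so it maps waists to waists. By Property \ref{P2} it maps level $k$ to level $\pm k+s$ for some $s$. After composing with a period we may assume $0\le s<N$. The waists of one level lie within bounded distance of a line parallel to $\cT$. So the linear part of the congruence is one of the eight diagonal matrices with entries $\pm1$.

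Suppose that along a sequence $(T,h)\to(T^0,0)$ there are orientation-preserving translations outside the lattice. Their shift $s$ is even, because the normals of consecutive graphs point to opposite sides. A subsequence converges to a symmetry $(s,\lambda)$ of $p^0$. If $s=0$, the translations are horizontal and non-trivial on the cylinder, so they preserve no waist, and $\lambda\ne1$. In either case $p^0$ is not primitive. This proves 1.

If a congruence class contains more than $8N$ of the surfaces, two of them are images of one member under congruences with the same linear part and the same $s$. These two differ by a translation that preserves each level. If this happens along a sequence $(T,h)\to(T^0,0)$, two of the configurations are equivalent. This proves 2.
\end{proof}

Let a triple $(\Lambda,\cT,\theta)$ be given, and let $A$ be the area of a fundamental domain of $\Lambda$. Regard $\Lambda$ as a lattice in $\C$, complete $\cT$ to a positively oriented basis $(\cT,\cT')$, and write
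\[
2\pi\,\cT'/\cT=b+i\rho,\qquad\rho=2\pi A/|\cT|^2 .
\]
A similarity that makes the prescribed ends horizontal takes $\cT$ to $(2\pi i,0)$ and $\cT'$ to
\begin{equation}\label{eq:Th}
(T,h)=(\rho\cos\theta+ib,\ \rho\sin\theta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the type $(1,\dots,1,g)$. By Theorem \ref{thm:coprime}, it has an isolated balanced configuration for every $T^0\in\C$. If $g\ge2$ or $N=2$, an even shift that preserves the type is a multiple of $N$. As $n_1=1$, the configuration is then primitive.

We can choose $\cT'$ with $|b|\le\pi$, and $\rho$ is bounded in terms of $\Lambda$. So all the numbers $T$ in \eqref{eq:Th} lie in one compact rectangle. Cover it by finitely many of the neighborhoods given by Theorem \ref{thm:regen} and Lemma \ref{lem:sym}. We obtain an $h_0>0$ such that the required surface exists whenever $h<h_0$. Take $\epsilon=h_0/(2\pi A)$.
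\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Apply Theorem \ref{thm:count} with a constant between $C$ and $4$. For large $g$ and all $q$ outside a finite set $\mathcal E$, there are at least $8NC^g$ inequivalent, primitive, non-degenerate balanced configurations. By Theorem \ref{thm:regen} and Lemma \ref{lem:sym}, the conclusion holds for all $(T,h)$ near $(T^0,0)$, provided $e^{T^0}\notin\mathcal E$.

For part 1, take $T^0=\rho+ib$ and let $\theta\to0$ in \eqref{eq:Th}. Only finitely many $\cT$ share a value of $\rho$, so only finitely many have $e^{T^0}\in\mathcal E$.

For part 2, take $T^0=ib_0$ with $b_0$ real and $e^{ib_0}\notin\mathcal E$. The ratios $\cT'/\cT$ form an orbit of $SL_2(\Z)$ in the upper half plane, and such an orbit accumulates at every real number. So there is a sequence of bases with $b\to b_0$ and $\rho\to0$. Along it, $(T,h)\to(T^0,0)$ uniformly in $\theta$.
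\end{proof}

\section{A non-example}

\begin{proposition}\label{prop:hex}
Let $\Lambda$ be hexagonal and let $\cT$ be a shortest non-zero vector of $\Lambda$. No properly embedded minimal surface with $g=1$ and $N=2$ has the triple $(\Lambda,\cT,\pi/2)$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1 and Section 3]{PRT}, a surface of genus one with four parallel ends is a punctured rectangular torus. Its Gauss map is a double cover of the sphere, branched over two pairs of antipodal points. Its coordinate normal to the ends is a multiple of one of the two flat coordinates along the sides of the rectangle. We compute its periods.

Let $0<k<1$ and $k'=\sqrt{1-k^2}$, and let $K,K',E'$ be the usual complete elliptic integrals. Jacobi functions of $s$ have modulus $k$, and those of $t$ have modulus $k'$. In suitable axes, the Gauss map on $\R/4K\Z\times\R/4K'\Z$ is the conformal map
\[
\nu=(\sn s\dn t,\ \cn s\cn t,\ \dn s\sn t),\qquad|\nu_s|^2=|\nu_t|^2=\lambda^2:=\dn^2t-k^2\sn^2s .
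\]
The ends are the points where $\nu=\pm e$, for a regular value $e$ with $e_1\ge0$. After scaling, and exchanging $(s,k)$ with $(t,k')$ if necessary, the immersion $X$ satisfies $\langle X,e\rangle=t$. Minimality then gives
\[
X_t-iX_s=\frac{\nu_t+i\nu_s}{\langle\nu_t+i\nu_s,e\rangle}.
\]
Since $\nu_{ss}+\nu_{tt}=-2\lambda^2\nu$, the residue at a point where $\nu=e$ gives $\cT=\pm2\pi\nu_s/\lambda^2$.

A second generator $V$ of the lattice is the period along $s=0$; if $e_1=0$ we take its limit from $e_1>0$. On this curve $\nu_t+i\nu_s$ is parallel to the null vector $(i,-\sn t,\cn t)$. Hence $V=\nabla\Psi(e)$, where
\[
\Psi(x)=\int_0^{4K'}\log|ix_1-x_2\sn t+x_3\cn t|\,dt .
\]
This function is harmonic for $x_1>0$, and smooth up to $x_1=0$, $x\ne0$, as one sees by moving the contour. It satisfies $\Psi(rx)=\Psi(x)+4K'\log r$. So its restriction $\psi$ to the hemisphere has spherical Laplacian $-4K'$.

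As $x$ tends to $(0,\cn t,\sn t)$, the integrand of $\partial_1\Psi$ concentrates at two points, and $\partial_1\Psi\to2\pi/\dn t$. That is, $\psi_s=2\pi$ on the boundary $s=0$. This Neumann problem is solved by the function with
\[
\psi_s=2\pi-4\int_0^s(E'-k^2K'\sn^2s)\,ds,\qquad\psi_t=4\int_0^t(E'-K'\dn^2t)\,dt .
\]
Indeed, $\psi_{ss}+\psi_{tt}=-4K'\lambda^2$. Moreover $\psi_t$ is odd with period $2K'$, and $\psi_s(K)=0$ by Legendre's relation. So the function is invariant under the deck transformation $(s,t)\mapsto(2K-s,2K'-t)$ and descends to the hemisphere. It is bounded, so the branch values are removable singularities. By uniqueness, it equals $\psi$ up to a constant.

Write $e=\nu(s,t)$ with $0\le s\le K$. In the frame $(\nu_t/\lambda,\nu_s/\lambda,e)$, after scaling by $\lambda$, the lattice is generated by
\[
\cT=(0,2\pi,0),\qquad V=(\psi_t,\psi_s,4K'\lambda).
\]

We need some elementary bounds. From $k\le\dn t\le1$ and $\int_0^{K'}\dn t\,dt=\pi/2$ we get $kK'<\pi/2<K'$. From $\dn t\,\dn(K'-t)=k$ we get $E'=\int_0^{K'}\dn^2t\,dt\ge kK'$. Thus $c:=k^2K'/E'\le k$, and $\psi_s$ decreases from $2\pi$ to $0$ on $[0,K]$. The triple in the proposition would therefore require
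\[
\psi_t=0,\qquad\psi_s=\pi,\qquad4K'\lambda=\sqrt3\,\pi .
\]

Put $x=\sn s$ and $L(x)=1-\psi_s/(2\pi)$. Then $L(0)=0$, $L(1)=1$ and
\[
L'(x)=\frac{2E'}\pi\,\frac{1-cx^2}{\sqrt{(1-x^2)(1-k^2x^2)}} .
\]
The derivative of $2\log L'$ with respect to $y=x^2$ is $\frac1{1-y}+\frac{k^2}{1-k^2y}-\frac{2c}{1-cy}$. This is non-negative, because $u\mapsto u/(1-uy)$ is convex and increasing and $c\le(1+k^2)/2$. So $L$ is convex. Since $L'(0)>k$, we get $kx\le L(x)\le x$. The condition $L(x)=\frac12$ then gives $kx\le\frac12\le x$.

Finally, $\dn t$ is strictly monotone on $[0,K']$, so $\psi_t$ vanishes only for $t\in K'\Z$. If $t$ is an even multiple of $K'$, then $4K'\lambda=4K'\sqrt{1-k^2x^2}>\sqrt3\,\pi$. If it is an odd multiple, then $4K'\lambda=4kK'\sqrt{1-x^2}<\sqrt3\,\pi$. So the three conditions cannot hold together.
\end{proof}

\end{document}
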